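\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Eskew's principle from a morass and diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskew's principle $W^*$ is a form of Silver's principle designed for the construction of coherent Suslin forests. In 2026, Notaro derived $W^*_{\kappa^+}(\kappa^{++})$ from $\kappa^{<\kappa}=\kappa$, $\diamondsuit(E^{\kappa^+}_\kappa)$ and a $(\kappa^+,1)$-morass, answering questions of Jech and Eskew about the constructible universe. We give a short proof of this theorem, including its more general version for quagmires.
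\end{abstract}

\subjclass[2020]{Primary 03E05, Secondary 03E45}
\keywords{Suslin forest, morass, quagmire, Silver's principle, diamond principle}
\maketitle

\section{Introduction}

Forests were introduced by Jech \cite{Jech73}, who called them messes. For cardinals $\lambda<\nu$, a \emph{$(\lambda,\nu)$-forest} is a family of $\{0,1\}$-valued functions, with $[\nu]^{<\lambda}$ as its set of domains, which is closed under restrictions and in which each function extends to every larger domain. It is \emph{Suslin} if each domain carries fewer than $\lambda$ functions, no function on a set of size $\lambda$ has all its restrictions of size ${<}\lambda$ in the forest, and all antichains have size ${<}\lambda$. A $(\kappa^+,\nu)$-forest is \emph{coherent} if any two of its members disagree at fewer than $\kappa$ points.

Jech asked whether $\mathsf L$ contains a Suslin $(\omega_1,\omega_2)$-forest. A positive solution by Laver was never published. In trying to reconstruct it, Eskew \cite{Eskew} was led to the principle $W^*_{\kappa^+}(\nu)$, for regular $\kappa$. He showed that it yields a coherent Suslin $(\kappa^+,\nu)$-forest, and asked whether $W^*_{\kappa^+}(\kappa^{++})$ is true in $\mathsf L$. Notaro \cite{Notaro} recently settled both questions with the following result.

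\begin{theoremA}[Notaro]
Let $\kappa=\kappa^{<\kappa}$ be an infinite cardinal. Assume $\diamondsuit(E^{\kappa^+}_\kappa)$ and the existence of a $(\kappa^+,1)$-morass. Then $W^*_{\kappa^+}(\kappa^{++})$ holds.
\end{theoremA}

In $\mathsf L$, every regular $\kappa$ satisfies these hypotheses (see \cite{Devlin}), so Eskew's construction applies.

\begin{corollaryB}[Notaro]
In $\mathsf L$, coherent Suslin $(\kappa^+,\kappa^{++})$-forests exist for all infinite regular $\kappa$.
\end{corollaryB}

We give a short proof of Theorem~A. It also covers the more general form of the theorem in \cite[\S4]{Notaro}, where diamond is assumed on a stationary $S\subseteq E^{\kappa^+}_\kappa$ and the morass is replaced by a $(\kappa^+,S)$-quagmire.

The principle asks for a small Boolean algebra $W_\alpha$ on each level of a Kurepa tree. Following Notaro, we generate $W_\alpha$ from singletons, one guessed set, and sets lifted from lower levels; the lifting goes back to Burgess's proof of Silver's principle \cite{Burgess}. The splitting of a level along the guessed set, and the counting of fibers at the end of our proof, are also taken from \cite{Notaro}. Three changes account for the simplification.

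First, we lift only the sets guessed by diamond. No enumeration of the subsets of the levels is needed, and one observation gives both Silver's principle and the exact capturing that Eskew requires. Second, we admit every guess, and define the stationary set in $W^*$ as the set of levels with the required closure property. Thus only levels where the guess is correct have to be examined, and the ${<}\kappa$-closed models that screen the guesses in \cite{Notaro} disappear, along with the resulting case distinctions. Third, and most importantly, we never compute a Boolean combination of lifted sets. Much of \cite[\S4]{Notaro} is spent rewriting such combinations as lifts. Here it is enough to know that projections are eventually injective on the sets involved, since injections preserve unions and differences.

Section~\ref{sec:prel} recalls the principles $W$ and $W^*$. Section~\ref{sec:morass} extracts from morasses and quagmires the four properties that we use. The proof is in Section~\ref{sec:main}, and Section~\ref{sec:questions} contains two questions.

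\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Unexplained notation is as in \cite{Jech}. From now on, $\kappa$ is an infinite regular cardinal, $\lambda=\kappa^+$, and $E^\lambda_\kappa=\{\alpha<\lambda:\operatorname{cf}(\alpha)=\kappa\}$. Recall that $\kappa^{<\kappa}=\kappa$ already implies that $\kappa$ is regular. An algebra or ideal of sets is \emph{$\kappa$-complete} if it is closed under unions of fewer than $\kappa$ sets.

For a tree $T$, we write $T_\alpha$ for its $\alpha$-th level and $T\upharpoonright\alpha$ for the union of the earlier levels. The predecessor at level $\gamma$ of a higher node $x$ is $\pi_\gamma(x)$. As in \cite{Notaro}, branches are treated as nodes: a \emph{$\lambda$-Kurepa tree} has height $\lambda+1$, its levels below $\lambda$ have size at most $\kappa$, its top level $T_\lambda$ has size greater than $\lambda$, and any two distinct top nodes are separated by some $\pi_\gamma$ with $\gamma<\lambda$.

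\subsection{Silver's and Eskew's principles}

\begin{definition}
$W_\lambda(\nu)$ holds if there are a $\lambda$-Kurepa tree $T$ with $|T_\lambda|=\nu$ and families $W_\alpha\subseteq\mathcal P(T_\alpha)$ of size at most $\kappa$, for $\alpha<\lambda$, such that each $z\in[T_\lambda]^{\le\kappa}$ satisfies $\pi_\beta[z]\in W_\beta$ for all sufficiently large $\beta<\lambda$.
\end{definition}

Let $\gamma<\alpha\le\lambda$. A set $A\subseteq T_\alpha$ is \emph{captured at $\gamma$} if $\pi_\beta$ maps $A$ injectively onto a member of $W_\beta$ whenever $\gamma\le\beta<\alpha$. It is \emph{captured below $\delta$} if this holds for some $\gamma<\delta$. For $\alpha<\lambda$, put
\[
R_\alpha=\{A\in W_\alpha: A\text{ is captured below }\alpha\}.
\]

\begin{definition}[Eskew]\label{def:Wstar}
$W^*_\lambda(\nu)$ holds if there are $T$, $\langle W_\alpha:\alpha<\lambda\rangle$, a stationary $S^*\subseteq\lambda$, and sets $A_\alpha\subseteq W_\alpha^2$ for $\alpha<\lambda$, with the following properties.
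\begin{enumerate}
\item $T$ and the families $W_\alpha$ witness $W_\lambda(\nu)$.
\item Each $W_\alpha$ is a $\kappa$-complete subalgebra of $\mathcal P(T_\alpha)$ containing the singletons.
\item For $\alpha\in S^*$, the family $R_\alpha$ is a $\kappa$-complete ideal of $W_\alpha$, possibly improper.
\item Suppose that $f:\lambda\to([T_\lambda]^{\le\kappa})^2$ and that $\langle b_\mu:\mu<\lambda\rangle$ is a one-to-one enumeration of $\bigcup_{\eta<\lambda}(f_0(\eta)\cup f_1(\eta))$. Then for stationarily many $\alpha\in S^*$:
\begin{enumerate}
\item $\{b_\mu:\mu<\alpha\}$ is captured at $\alpha$;
\item if $A\in R_\alpha$ and $A\subseteq\{\pi_\alpha(b_\mu):\mu<\alpha\}$, then $\{\mu<\alpha:\pi_\alpha(b_\mu)\in A\}$ is bounded in $\alpha$;
\item $A_\alpha=\{(\pi_\alpha[f_0(\eta)],\pi_\alpha[f_1(\eta)]):\eta<\alpha\}$.
\end{enumerate}
\end{enumerate}
\end{definition}

The requirement $A\in W_\alpha$ in (4b) is implicit in \cite{Eskew}, where capturing is defined for a subset of $T_\alpha$ only when it belongs to $W_\alpha$. This is also the statement proved in \cite{Notaro}. Without the requirement, the principle would be false (Remark~\ref{rem:4b}).

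\section{Morasses and quagmires}\label{sec:morass}

We begin with Notaro's version of Burgess's notion.

\begin{definition}
Let $S\subseteq\lambda$ consist of limit ordinals. A \emph{$(\lambda,S)$-quagmire} is a $\lambda$-Kurepa tree $T$ with a linear order $\lhd$ on each level and an operation $Q$. For $x\in T_\alpha$, $\gamma<\alpha$ and $t\lhd\pi_\gamma(x)$, the operation gives a node $Q(t,x)\in T_\alpha$, subject to:
\begin{enumerate}[label=(Q\arabic*)]
\item $t<Q(t,x)\lhd x$;
\item $Q(Q(t,x),y)=Q(t,y)$ whenever $x<y$;
\item $Q(s,Q(t,x))=Q(s,x)$ whenever $s\lhd t$;
\item if $\alpha\in S\cup\{\lambda\}$, then every $y\lhd x$ equals $Q(s,x)$ for some $s$.
\end{enumerate}
\end{definition}

Only the ranges of the maps $Q(\cdot,x)\upharpoonright T_\gamma$ will matter. They behave like the sets $\{\xi\le\zeta:\rho(\xi,\zeta)\le\gamma\}$ attached to Todorcevic's function $\rho$; see \cite{Todorcevic}, and \cite[\S5]{Koszmider} for the connection with morasses.

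\begin{definition}
Let $S\subseteq E^\lambda_\kappa$. An \emph{$S$-filtered tree} is a $\lambda$-Kurepa tree $T$ with a linear order $\lhd$ on each level and sets $F_\gamma(x)\subseteq T_\alpha$, for $\gamma<\alpha\le\lambda$ and $x\in T_\alpha$, such that:
\begin{enumerate}[label=(F\arabic*)]
\item $\pi_\gamma$ is injective on $F_\gamma(x)$;
\item if $\gamma<\beta<\alpha$, then $F_\gamma(x)\subseteq F_\beta(x)$ and $\pi_\beta[F_\gamma(x)]=F_\gamma(\pi_\beta(x))$;
\item if $y\in F_\gamma(x)$, then $F_\gamma(y)=\{w\in F_\gamma(x):w\trianglelefteq y\}$;
\item if $\alpha\in S\cup\{\lambda\}$, then $\bigcup_{\gamma<\alpha}F_\gamma(x)=\{y\in T_\alpha:y\trianglelefteq x\}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:filtered}
Let $S\subseteq E^\lambda_\kappa$. If there is a $(\lambda,1)$-morass or a $(\lambda,S)$-quagmire, then there is an $S$-filtered tree.
\end{theorem}

\begin{proof}
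By Velleman \cite{Velleman}, a $(\lambda,1)$-morass yields a neat simplified $(\lambda,1)$-morass (see also \cite[\S2]{Irrgang} for the definition). This consists of ordinals $0<\theta_\alpha<\lambda$ for $\alpha<\lambda$, the ordinal $\theta_\lambda=\lambda^+$, and sets $\mathcal F_{\gamma\alpha}$ of increasing maps $\theta_\gamma\to\theta_\alpha$ for $\gamma<\alpha\le\lambda$. Write $\mathcal F_\alpha=\bigcup_{\gamma<\alpha}\mathcal F_{\gamma\alpha}$. We use four properties, of which the first three are part of the definition and the last is \cite[Lemma 3.2]{Velleman}:
\begin{enumerate}[label=(M\arabic*)]
\item $\mathcal F_{\gamma\alpha}=\{g\circ h:g\in\mathcal F_{\beta\alpha},\ h\in\mathcal F_{\gamma\beta}\}$ for $\gamma<\beta<\alpha$;
\item for $\alpha>0$, the ranges of the maps in $\mathcal F_\alpha$ cover $\theta_\alpha$;
\item for limit $\alpha$, any two maps in $\mathcal F_\alpha$ factor through a common map in $\mathcal F_\alpha$;
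\item if $f,f'\in\mathcal F_{\gamma\alpha}$ and $f(\tau)=f'(\tau')$, then $\tau=\tau'$ and $f\upharpoonright\tau=f'\upharpoonright\tau$.
\end{enumerate}
By (M1), (M2) and induction on $\alpha$, for all $\gamma<\alpha$ and $x<\theta_\alpha$ some $f\in\mathcal F_{\gamma\alpha}$ has $x$ in its range. Let the levels $T_\alpha$ be disjoint copies of the ordinals $\theta_\alpha$, with their usual orders. For $x$ and $f$ as above, set
\[
\pi_\gamma(x)=f^{-1}(x),\qquad F_\gamma(x)=\operatorname{ran}(f)\cap(x+1).
\]
By (M4), neither depends on $f$. The same $f$ serves for every $y\in F_\gamma(x)$, which gives (F1) and (F3). For $\gamma<\beta<\alpha$, factor $f=g\circ h$ as in (M1). Then $\operatorname{ran}(f)\subseteq\operatorname{ran}(g)$, and $\pi_\beta=g^{-1}$ on $\operatorname{ran}(g)$. This gives (F2), and also $\pi_\gamma(\pi_\beta(x))=\pi_\gamma(x)$, so the projections define a tree. Finally, (F4) follows from (M2) and (M3), and distinct top nodes are separated by (F1) and (F4).

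Now suppose that a quagmire is given. Put $Q(\pi_\gamma(x),x)=x$, which preserves (Q2) and (Q3), and let
\[
F_\gamma(x)=\{Q(t,x):t\trianglelefteq\pi_\gamma(x)\}.
\]
By (Q1), $\pi_\gamma(Q(t,x))=t$, so (F1) holds. For $\beta$ as in (F2) and $u=Q(t,\pi_\beta(x))$, we have $Q(t,x)=Q(u,x)$ by (Q2). This node lies in $F_\beta(x)$ and projects to $u$, proving (F2). If $y=Q(t,x)$ and $s\lhd t$, then $Q(s,x)=Q(s,y)\lhd y$ by (Q3) and (Q1). So $Q(\cdot,x)$ is increasing on its domain in $T_\gamma$ and $F_\gamma(y)=\{Q(s,x):s\trianglelefteq t\}$, proving (F3). Lastly, (F4) follows from (Q1) and (Q4).
\end{proof}

For $\alpha\in S$, call a subset of $T_\alpha$ \emph{thin} if it is covered by fewer than $\kappa$ sets of the form $F_\gamma(x)$, with $x\in T_\alpha$ and $\gamma<\alpha$.

\begin{lemma}\label{lem:basic}
Let $T$ be an $S$-filtered tree.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $|T_\lambda|=\lambda^+$, and every subset of $T_\lambda$ of size at most $\lambda$ is $\lhd$-bounded above.
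\item Let $\alpha\in S$, let $A\subseteq T_\alpha$ be thin, and let $y\in T_\alpha$. For all sufficiently large $\gamma<\alpha$, the map $\pi_\gamma$ is injective on $A$, and $\{w\in A:w\trianglelefteq y\}\subseteq F_\gamma(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By (F1), each $F_\gamma(x)$ has size at most $\kappa$. So by (F4), each top node has at most $\lambda$ nodes $\lhd$-below it. As $|T_\lambda|>\lambda$, both assertions follow.

(2): Let $H\in[T_\alpha]^{<\kappa}$ consist of $y$ and the nodes $x$ used in a cover of $A$. Since $\operatorname{cf}(\alpha)=\kappa$, (F2) and (F4) show that, for all large $\gamma<\alpha$, we have $A\subseteq\bigcup_{x\in H}F_\gamma(x)$, and $x'\in F_\gamma(x)$ for all $x'\trianglelefteq x$ in $H$. For such pairs, (F3) gives
\[
F_\gamma(x')=\{w\in F_\gamma(x):w\trianglelefteq x'\}.
\]
Hence the sets $F_\gamma(x)$, for $x\in H$, form a chain under end-extension. By (F1), $\pi_\gamma$ is injective on their union, and the part of that union up to $y$ is $F_\gamma(y)$.
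\end{proof}

Two-element sets are thin, so (2) implies that a node whose height is in $S$ is determined by its predecessors in the tree.

\section{Main result}\label{sec:main}

By Theorem~\ref{thm:filtered}, the next result implies both Theorem~A (take $S=E^\lambda_\kappa$) and its version for $(\lambda,S)$-quagmires.

\begin{theorem}\label{thm:main}
Assume $\kappa^{<\kappa}=\kappa$. If $S\subseteq E^\lambda_\kappa$ is stationary, $\diamondsuit(S)$ holds, and there is an $S$-filtered tree $T$, then $W^*_\lambda(\lambda^+)$ holds.
\end{theorem}

We first transfer diamond to the tree.

\begin{lemma}\label{lem:diamond}
Under these hypotheses, there are sets $Z^\alpha_\eta\subseteq T_\alpha$, for $\eta<\alpha\in S$, such that for every sequence $\langle z_\eta:\eta<\lambda\rangle$ in $[T_\lambda]^{\le\kappa}$, stationarily many $\alpha\in S$ satisfy $Z^\alpha_\eta=\pi_\alpha[z_\eta]$ for all $\eta<\alpha$.
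\end{lemma}

\begin{proof}
The sets $U_\alpha=\alpha\times\kappa\times(T\upharpoonright\alpha)$, for $\alpha\le\lambda$, form a continuous increasing sequence, and $|U_\alpha|\le\kappa$ for $\alpha<\lambda$. So $\diamondsuit(S)$ provides sets $\Omega_\alpha\subseteq U_\alpha$ such that each $\Omega\subseteq U_\lambda$ satisfies $\Omega\cap U_\alpha=\Omega_\alpha$ for stationarily many $\alpha\in S$. Let
\[
Z^\alpha_\eta=\{x\in T_\alpha:\exists i<\kappa\ \forall t<x\ (\eta,i,t)\in\Omega_\alpha\}.
\]
Given sets $z_\eta=\{c_{\eta i}:i<|z_\eta|\}$, consider $\Omega=\{(\eta,i,t):\eta<\lambda,\ i<|z_\eta|,\ t<c_{\eta i}\}$. If $\Omega$ is guessed at $\alpha\in S$ and $\eta<\alpha$, then $Z^\alpha_\eta$ consists of the nodes with the same predecessors as some $\pi_\alpha(c_{\eta i})$. Nodes of $T_\alpha$ are determined by their predecessors, so $Z^\alpha_\eta=\pi_\alpha[z_\eta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
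Let $X_\alpha=\bigcup_{\eta<\alpha}Z^\alpha_\eta$ for $\alpha\in S$, and $X_\alpha=\emptyset$ otherwise. For a node $x$ of height greater than $\gamma$, let
\[
D_\gamma(x)=\{y\in F_\gamma(x):\pi_\gamma(y)\in X_\gamma\}.
\]
The witnesses are defined as follows.
\begin{itemize}
\item $W_\alpha$ is the $\kappa$-complete subalgebra of $\mathcal P(T_\alpha)$ generated by $X_\alpha$, the singletons, and the sets $D_\gamma(x)$ with $x\in T_\alpha$ and $\gamma<\alpha$.
\item $A_\alpha=W_\alpha^2\cap\{(Z^\alpha_{2\eta},Z^\alpha_{2\eta+1}):\eta<\alpha\}$ for $\alpha\in S$, and $A_\alpha=\emptyset$ otherwise.
\item $S^*$ is the set of $\alpha\in S$ for which $R_\alpha$ is a $\kappa$-complete ideal of $W_\alpha$.
\end{itemize}
Clauses (2) and (3) of Definition~\ref{def:Wstar} hold by construction. The stationarity of $S^*$ will follow from clause (4), applied to any one $f$. We have $|T_\lambda|=\lambda^+$ and $|W_\alpha|\le\kappa^{<\kappa}=\kappa$, so the first claim gives clause (1).

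\begin{claim}\label{cl:capture}
Let $\gamma<\lambda$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $x$ has height greater than $\gamma+1$, then $D_\gamma(x)$ is captured at $\gamma+1$.
\item If $b\in T_\lambda$, $z\subseteq F_\gamma(b)$ and $\pi_\gamma[z]=X_\gamma$, then $z$ is captured at $\gamma$.
\item Every $z\in[T_\lambda]^{\le\kappa}$ is captured below $\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
For $\beta$ strictly between $\gamma$ and the height of $x$, (F1) and (F2) show that $\pi_\beta$ maps $D_\gamma(x)$ injectively onto $D_\gamma(\pi_\beta(x))\in W_\beta$. This proves (a). In (b), $\pi_\gamma$ maps $z$ injectively onto $X_\gamma\in W_\gamma$, and $z=D_\gamma(b)$, both by (F1). So (b) follows from (a). For (c), take a $\lhd$-upper bound $b$ of $z$. Then $z\subseteq F_\delta(b)$ for all large $\delta<\lambda$. Lemma~\ref{lem:diamond}, applied to the constant sequence with value $z$, gives such a $\delta$ with $X_\delta=\pi_\delta[z]$, and (b) applies.
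\end{proof}

Now let $f$ and $Y=\{b_\mu:\mu<\lambda\}$ be as in clause (4). Put $z_{2\eta+i}=f_i(\eta)$ for $\eta<\lambda$ and $i<2$, and let $b$ be a $\lhd$-upper bound of $Y$. Let $\chi$ be a large regular cardinal. Club many $\alpha<\lambda$ above $\kappa$ have the form $N\cap\lambda$, where $N\prec H(\chi)$ contains the filtered tree, $\langle W_\beta:\beta<\lambda\rangle$, $f$, $\langle b_\mu:\mu<\lambda\rangle$ and $b$. By Lemma~\ref{lem:diamond}, stationarily many of these $\alpha$ lie in $S$ and satisfy $Z^\alpha_\eta=\pi_\alpha[z_\eta]$ for all $\eta<\alpha$. Fix such $\alpha$ and $N$. It remains to prove (4a)--(4c) at $\alpha$ and to show that $\alpha\in S^*$.

By elementarity, $\pi_\alpha$ is injective on $T_\lambda\cap N$. Every $z\in[T_\lambda]^{\le\kappa}\cap N$ is a subset of $N$ and, by Claim~\ref{cl:capture}(c) and elementarity, is captured below $\alpha$. Elementarity and (F4) also give
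\begin{equation}\label{eq:Y}
\{b_\mu:\mu<\alpha\}=\bigcup_{\eta<\alpha}z_\eta=Y\cap N\subseteq\bigcup_{\gamma<\alpha}F_\gamma(b)\subseteq F_\alpha(b).
\end{equation}
Thus $X_\alpha=\pi_\alpha[Y\cap N]$, and (4a) follows from Claim~\ref{cl:capture}(b). For $\eta<\alpha$, the set $z_\eta\in N$ is captured below $\alpha$, so $Z^\alpha_\eta=\pi_\alpha[z_\eta]\in W_\alpha$. This gives (4c).

Call a subset of $T_\alpha$ \emph{small} if it is thin and captured below $\alpha$. The singletons are small, and by Claim~\ref{cl:capture}(a) so are the sets $D_\gamma(x)$ with $x\in T_\alpha$. These are all the generators of $W_\alpha$ other than $X_\alpha$.

\begin{claim}\label{cl:ring}
The small sets are closed under ${<}\kappa$-unions and differences, hence under binary intersections.
\end{claim}

\begin{proof}
Take fewer than $\kappa$ small sets $B_i$. Their union $B$ is thin. By Lemma~\ref{lem:basic}(2) and $\operatorname{cf}(\alpha)=\kappa$, for all large $\beta<\alpha$ the map $\pi_\beta$ is injective on $B$ and every $\pi_\beta[B_i]$ is in $W_\beta$. For these $\beta$, the sets $\pi_\beta[B]=\bigcup_i\pi_\beta[B_i]$ and $\pi_\beta[B_i\setminus B_j]=\pi_\beta[B_i]\setminus\pi_\beta[B_j]$ are in $W_\beta$ too.
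\end{proof}

\begin{claim}\label{cl:trace}
If $A$ is small, then $\{\mu<\alpha:\pi_\alpha(b_\mu)\in A\}$ is bounded in $\alpha$, and $A\cap X_\alpha$ is small.
\end{claim}

\begin{proof}
Let $y=\pi_\alpha(b)$. By \eqref{eq:Y}, (F2) and (F4), all members of $X_\alpha$ are $\trianglelefteq y$. So Lemma~\ref{lem:basic}(2) gives $\gamma<\alpha$ with
\[
A\cap X_\alpha\subseteq F_\gamma(y)=\pi_\alpha[F_\gamma(b)].
\]
Let $z=Y\cap F_\gamma(b)$, a member of $[T_\lambda]^{\le\kappa}\cap N$. Since $F_\gamma(b)\subseteq N$ and $\pi_\alpha$ is injective on $T_\lambda\cap N$, every $c\in Y\cap N$ with $\pi_\alpha(c)\in A$ belongs to $z$. The first assertion follows, because $\sup\{\mu:b_\mu\in z\}\in N\cap\lambda=\alpha$. It also follows that $A\cap X_\alpha=A\cap\pi_\alpha[z]$. The set $\pi_\alpha[z]$ is contained in $F_\gamma(y)$, and is captured below $\alpha$ because $z$ is. So it is small, and Claim~\ref{cl:ring} gives the second assertion.
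\end{proof}

\begin{claim}\label{cl:ideal}
The family $I$ of small members of $W_\alpha$ is a $\kappa$-complete ideal of $W_\alpha$, and $I=R_\alpha$.
\end{claim}

\begin{proof}
Fix a small set $B$. By Claim~\ref{cl:ring}, the sets $A\subseteq T_\alpha$ for which $A\cap B$ is small form a $\kappa$-complete algebra containing all small sets. By Claim~\ref{cl:trace}, this algebra contains $X_\alpha$, and so it includes $W_\alpha$. Hence $I$ is downward closed in $W_\alpha$, and by Claim~\ref{cl:ring} it is a $\kappa$-complete ideal.

Clearly $I\subseteq R_\alpha$. Suppose that $A\in R_\alpha\setminus I$. All generators of $W_\alpha$ other than $X_\alpha$ lie in the $\kappa$-complete ideal $I$, so each member of $W_\alpha$ is equal modulo $I$ to one of $\emptyset$, $X_\alpha$, $T_\alpha\setminus X_\alpha$, $T_\alpha$. As $A\notin I$, there is $B\in I$ such that $A\cup B$ includes $X_\alpha$ or $T_\alpha\setminus X_\alpha$. Let $Y'$ be $Y$ in the first case and $T_\lambda\setminus Y$ in the second. Then $Y'\in N$, $|Y'|\ge\lambda$, and $\pi_\alpha$ maps $Y'\cap N$ injectively into $A\cup B$.

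Choose $\gamma<\alpha$ such that $\pi_\gamma$ is injective on $A$ and on $B$. Then $\pi_\gamma$ is at most two-to-one on $Y'\cap N$, and hence, by elementarity, on $Y'$. This contradicts $|T_\gamma|\le\kappa$.
\end{proof}

By Claim~\ref{cl:ideal}, we have $\alpha\in S^*$, and every member of $R_\alpha$ is small. Claim~\ref{cl:trace} now gives (4b), and the theorem is proved.
\end{proof}

\begin{remark}\label{rem:4b}
Clause (4b) cannot be extended to captured sets outside $W_\alpha$. Indeed, assume clauses (1) and (2). For all but at most $\lambda$ top nodes $c$, every predecessor of $c$ lies below at least $\lambda$ top nodes. Pick distinct such nodes $c_i$ for $i<\kappa$, and a set $\{b_\mu:\mu<\lambda\}\subseteq T_\lambda$ with $\lambda$ members above each predecessor of each $c_i$. Fix $\gamma$ at which all the sets $\{c_i:i<j\}$, $j\le\kappa$, are captured. For club many $\alpha$, we can choose an increasing cofinal sequence $\langle\alpha_i:i<\operatorname{cf}(\alpha)\rangle$ in $\alpha\setminus\gamma$, and then $\mu_i\in(\alpha_i,\alpha)$ with $\pi_{\alpha_i}(b_{\mu_i})=\pi_{\alpha_i}(c_i)$. Let $A=\{\pi_\alpha(b_{\mu_i}):i<\operatorname{cf}(\alpha)\}$. For $\gamma\le\beta<\alpha$, the map $\pi_\beta$ is injective on $A$, and $\pi_\beta[A]$ differs from $\{\pi_\beta(c_i):i<\operatorname{cf}(\alpha)\}\in W_\beta$ in fewer than $\kappa$ points. So $A$ is captured at $\gamma$, although the $\mu_i$ are cofinal in $\alpha$.
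\end{remark}

\section{Questions}\label{sec:questions}

Burgess's original quagmires are the $(\lambda,\emptyset)$-quagmires. They give (F4) only at the top level, whereas Lemma~\ref{lem:basic}(2) needs it at the levels where diamond guesses.

\begin{question}
Assume $\kappa^{<\kappa}=\kappa$ and $\diamondsuit(E^\lambda_\kappa)$. Does the existence of a $(\lambda,\emptyset)$-quagmire imply $W^*_\lambda(\lambda^+)$?
\end{question}

Laver's unpublished construction is reported to use only $\diamondsuit$ and $W_{\omega_1}(\omega_2)$, and Notaro \cite[\S5]{Notaro} poses the problem of recovering it. By Eskew's theorem, a positive answer to the following question would yield Laver's result.

\begin{question}
Do $\diamondsuit$ and $W_{\omega_1}(\omega_2)$ together imply $W^*_{\omega_1}(\omega_2)$?
\end{question}

\end{document}
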